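# Strong convergence for limit groups by counting word lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louder and Magee proved that every limit group has a sequence of permutation representations converging strongly to its regular representation. We give a short proof. Like theirs, it reduces the theorem to the Bordenave–Collins theorem for free groups. Our reduction uses only the definition of a fully residually free group, a dimension count and the Cauchy–Schwarz inequality. The main observation is that for any $k$ elements of a free group, however long, their $m$-fold products have at most $4(m+1)^{4k}$ different word lengths.

## 1. Introduction

For a group $G$, we regard elements of $\mathbb C[G]$ as finitely supported functions on $G$, with the usual norms $\|\cdot\|_1$, $\|\cdot\|_2$ and involution $a^*(g)=\overline{a(g^{-1})}$. Homomorphisms and representations are extended linearly to group algebras. The left regular representation $\lambda_G$ satisfies

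$$\|\lambda_G(a)\|=\sup\{\|ab\|_2 : b\in\mathbb C[G],\ \|b\|_2=1\}\ \ge\ \|a\|_2 .$$

We write $\mathrm{std}:\mathfrak S_N\to \mathrm U(N-1)$ for the representation of the symmetric group on the vectors in $\mathbb C^N$ with coordinate sum zero. Throughout, $F$ is the free group on two generators $x,y$, and $|g|$ is the reduced word length of $g\in F$.

A group is *fully residually free* if each of its finite subsets is mapped injectively by some homomorphism to a free group. A *limit group* is a finitely generated fully residually free group.

**Theorem A** (Louder–Magee [LM, Theorem 1.1]). *Let $\Gamma$ be a limit group. There are homomorphisms $\pi_n:\Gamma\to\mathfrak S_{N_n}$ such that the unitary representations $\rho_n=\mathrm{std}\circ\pi_n$ converge strongly to $\lambda_\Gamma$, that is,*

$$\lim_{n\to\infty}\|\rho_n(z)\|=\|\lambda_\Gamma(z)\|\qquad\text{for all } z\in\mathbb C[\Gamma].$$

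For free groups, strongly convergent unitary representations were first constructed by Haagerup and Thorbjørnsen [HT]. The permutation version is the following.

**Theorem** (Bordenave–Collins [BC]; see [CGTV] for another proof). *Let $\sigma$ be a uniformly random homomorphism $F\to\mathfrak S_N$. For every $a\in\mathbb C[F]$, the norm $\|(\mathrm{std}\circ\sigma)(a)\|$ converges in probability to $\|\lambda_F(a)\|$ as $N\to\infty$.*

We quote this theorem, exactly as [LM] does. It is the only result beyond textbook facts that we use. The content of Theorem A is the passage from free groups to limit groups, and we prove that passage in full.

### Previous proofs

1. **Louder and Magee** [LM] start from the deep theorem of Kharlampovich and Myasnikov [KM] that a limit group embeds in an iterated extension of centralizers of a free group. They construct homomorphisms to free groups that are injective on large balls and distort length polynomially. The construction is an induction using a quantitative Baumslag lemma, normal forms in amalgams, and quasiconvexity of maximal abelian subgroups. Haagerup's inequality then gives the upper bound on norms. The lower bound uses $C^*$-simplicity, and abelian groups are treated separately.

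2. **Gao, Kunnawalkam Elayavalli, Manzoor and Patchell** [GKMP] deduce from a general theorem on amalgams that limit groups have strongly convergent representations with finite image. They use the same embedding theorem, Wilton's subgroup separability theorem [W], and gauge-invariant uniqueness for Toeplitz–Pimsner algebras. As they point out, their method does not give representations of the form $\mathrm{std}\circ\pi_n$.

3. **Ozawa** [O, Theorem A and Proposition D] proves that free groups are uniformly exact. He deduces that regular norms converge along *every* sequence of marked free groups converging to a limit group. Together with [BC], this gives Theorem A. His proof uses ultrapowers, compactifications of $\Lambda$-trees, and amenability of Borel equivalence relations. Breuillard and Jacobé de Naurois [BJ, §5] report a later, effective argument that Ozawa communicated privately. I have not seen that argument; the bound reported for it is compared with ours in Section 5.

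### What is new

For $S\subset F$, let $S^m$ be the set of products of $m$ elements of $S$. We prove a Haagerup inequality whose constant does not depend on the lengths of the elements of $S$.

**Theorem B.** *Let $k,m\ge1$ and let $S\subset F$ have at most $k$ elements. Every $a\in\mathbb C[F]$ supported on $S^m$ satisfies*

$$\|\lambda_F(a)\|\le 8\,(m+1)^{6k}\,\|a\|_2 .$$

To my knowledge, this inequality and the resulting proof of Theorem A are new. Since the constant is uniform, there is no distortion to control, and the homomorphisms supplied by the definition of a limit group work as they are. We need no structure theory of limit groups, no exactness or amenability, no $C^*$-simplicity and no case distinction.

Three ingredients are borrowed. The matrices in Section 2 are a ping-pong construction over a valued field, in the manner of Tits [T]. Step 1 in Section 3 is Haagerup's estimate [H, Lemma 1.3], which we reprove. Removing a polynomial factor by taking high powers, in Section 4, is the device used in [LM].

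## 2. Product sets have few lengths

For a finite set $A\subset F$, let $L(A)$ be the largest number of different word lengths in a translate of $A$:

$$L(A)=\max_{u,v\in F}\ \#\{\,|ugv| : g\in A\,\}.$$

**Lemma 1.** *If $S\subset F$ has at most $k$ elements, then*

$$L(S^m)\le 4\binom{m+4k}{4k}\le 4(m+1)^{4k}.$$

*Proof.* We first realize word length as the degree of a matrix of Laurent polynomials. Choose four distinct lines $\ell_\alpha$ through the origin of $\mathbb R^2$, one for each letter $\alpha\in\{x^{\pm1},y^{\pm1}\}$. Let $P_\alpha$ be the projection with image $\ell_\alpha$ and kernel $\ell_{\alpha^{-1}}$, so that $P_{\alpha^{-1}}=I-P_\alpha$. Put

$$M(\alpha)=tP_\alpha+t^{-1}P_{\alpha^{-1}} .$$

Then $M(\alpha)M(\alpha^{-1})=I$, so $M$ extends to a homomorphism $F\to \mathrm{GL}_2(\mathbb R[t,t^{-1}])$. For a reduced word $g=\alpha_1\cdots\alpha_n$,

$$M(g)=t^nP_{\alpha_1}\cdots P_{\alpha_n}+(\text{lower powers of }t).$$

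Since $\alpha_{i+1}\ne\alpha_i^{-1}$, the projection $P_{\alpha_i}$ maps $\ell_{\alpha_{i+1}}$ onto $\ell_{\alpha_i}$. Hence $P_{\alpha_1}\cdots P_{\alpha_n}\neq0$, and the highest power of $t$ in $M(g)$ is exactly $t^{|g|}$. In particular, *elements of pairwise different lengths have matrices that are linearly independent over $\mathbb R$.*

Now we count dimensions. The matrices $M(s)$, $s\in S$, have at most $4k$ entries in all. Let $V\subset\mathbb R[t,t^{-1}]$ be the real span of the monomials of degree at most $m$ in these entries. The entries commute, so

$$\dim V\le\binom{m+4k}{4k}\le(m+1)^{4k}.$$

For $g\in S^m$, every entry of $M(g)$ lies in $V$. For fixed $u,v\in F$, the matrices $M(ugv)$ with $g\in S^m$ therefore lie in the real vector space $M(u)\,\mathrm{Mat}_2(V)\,M(v)$, which has dimension $4\dim V$. So the elements $ugv$ have at most $4\dim V$ different lengths. $\square$

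## 3. Haagerup's inequality depends only on the number of lengths

The usual form of Haagerup's inequality says that $\|\lambda_F(a)\|\le(R+1)^{3/2}\|a\|_2$ when $a$ is supported on words of length at most $R$. We replace $R+1$ by the number of lengths.

**Lemma 2.** *If $a\in\mathbb C[F]$ is supported on a finite set $A$, then*

$$\|\lambda_F(a)\|\le L(A)^{3/2}\|a\|_2 .$$

*Proof.* Write $L=L(A)$. For $b,c\in\mathbb C[F]$ put

$$T(a,b,c)=\sum_{fgh=e}|a(f)\,b(g)\,c(h)|.$$

Since $\|ab\|_2^2\le T(a,b,(ab)^*)$, it suffices to prove

$$T(a,b,c)\le L^{3/2}\|a\|_2\|b\|_2\|c\|_2. \tag{1}$$

**Step 1: single lengths.** Suppose that $a,b,c$ are supported on words of length exactly $i,j,n$, respectively. We show that

$$T(a,b,c)\le\|a\|_2\|b\|_2\|c\|_2. \tag{2}$$

Let $f,g,h$ have lengths $i,j,n$ and satisfy $fgh=e$. (If there is no such triple, then $T=0$.) Let $q$ be the initial segment of $g$ that cancels in the product $fg$. Then there are factorizations without cancellation

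$$f=pq^{-1},\qquad g=qr^{-1},\qquad h=rp^{-1}.$$

The equations $|p|+|q|=i$, $|q|+|r|=j$, $|r|+|p|=n$ determine $|p|,|q|,|r|$. Let $p,q,r$ now range over all reduced words of these three lengths, and define matrices

$$X_{pq}=|a(pq^{-1})|,\qquad Y_{qr}=|b(qr^{-1})|,\qquad Z_{rp}=|c(rp^{-1})|.$$

A word of length $i=|p|+|q|$ equals $pq^{-1}$ for exactly one such pair $(p,q)$. So the Hilbert–Schmidt norm of $X$ is $\|a\|_2$. Likewise those of $Y$ and $Z$ are $\|b\|_2$ and $\|c\|_2$. By Cauchy–Schwarz,

$$T(a,b,c)\le\sum_{p,q,r}X_{pq}Y_{qr}Z_{rp}\le\|X\|_{\rm HS}\|Y\|_{\rm HS}\|Z\|_{\rm HS},$$

which is (2).

**Step 2: the general case.** For integers $i,j,n\ge0$, let

- $a_i$ be the restriction of $a$ to the words of length $i$;
- $b_{jn}$ be the restriction of $b$ to $\{g: |g|=j \text{ and } |fg|=n \text{ for some } f\in A\}$;
- $c_{jn}$ be the restriction of $c$ to $\{h: |h|=n \text{ and } |hf|=j \text{ for some } f\in A\}$.

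Each of the sets $A$, $Ag$ and $hA$ has at most $L$ different lengths. So at most $L$ of the $a_i$ are nonzero, each $g$ lies in the support of at most $L$ of the $b_{jn}$, and each $h$ lies in the support of at most $L$ of the $c_{jn}$. Hence

$$\sum_i\|a_i\|_2\le L^{1/2}\|a\|_2,\qquad \sum_{j,n}\|b_{jn}\|_2^2\le L\|b\|_2^2,\qquad \sum_{j,n}\|c_{jn}\|_2^2\le L\|c\|_2^2 .$$

If $fgh=e$, then $|fg|=|h|$ and $|hf|=|g|$. Thus each nonzero term of $T(a,b,c)$ occurs in $T(a_i,b_{jn},c_{jn})$ for $(i,j,n)=(|f|,|g|,|h|)$. By (2) and Cauchy–Schwarz,

$$T(a,b,c)\le\sum_i\|a_i\|_2\sum_{j,n}\|b_{jn}\|_2\|c_{jn}\|_2\le L^{1/2}\|a\|_2\cdot L\,\|b\|_2\|c\|_2 .$$

This is (1). $\square$

Lemmas 1 and 2 together prove Theorem B.

## 4. Proof of Theorem A

The image of $\Gamma$ in any free group lies in a free group of finite rank, and every such group embeds in $F$. Exhausting $\Gamma$ by finite sets, we obtain homomorphisms $\phi_n:\Gamma\to F$ such that each finite subset of $\Gamma$ is mapped injectively for all large $n$. Consequently, for each $b\in\mathbb C[\Gamma]$,

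$$\|\phi_n(b)\|_2=\|b\|_2\quad\text{for all large } n. \tag{3}$$

We claim that for every $z\in\mathbb C[\Gamma]$,

$$\lim_{n\to\infty}\|\lambda_F(\phi_n(z))\|=\|\lambda_\Gamma(z)\|. \tag{4}$$

We may assume $z\ne0$.

**Lower bound.** Let $b\in\mathbb C[\Gamma]$ with $\|b\|_2=1$. By (3), applied to $b$ and $zb$, for large $n$ we have

$$\|zb\|_2=\|\phi_n(z)\phi_n(b)\|_2\le\|\lambda_F(\phi_n(z))\|.$$

Letting $n\to\infty$ and then taking the supremum over $b$ gives $\|\lambda_\Gamma(z)\|\le\liminf_n\|\lambda_F(\phi_n(z))\|$.

**Upper bound.** Put $w=z^*z$, let $E$ be its support, and let $k=\#E$. Fix $m\ge1$. The element $\phi_n(w^m)$ is supported on $\phi_n(E)^m$. By Theorem B and (3), for large $n$,

$$\begin{aligned}
\|\lambda_F(\phi_n(z))\|^{2m}=\|\lambda_F(\phi_n(w^m))\|
&\le 8(m+1)^{6k}\,\|\phi_n(w^m)\|_2\\
&= 8(m+1)^{6k}\,\|w^m\|_2\\
&\le 8(m+1)^{6k}\,\|\lambda_\Gamma(z)\|^{2m}.
\end{aligned}$$

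Take $2m$-th roots, let $n\to\infty$, and then let $m\to\infty$. This gives $\limsup_n\|\lambda_F(\phi_n(z))\|\le\|\lambda_\Gamma(z)\|$ and proves (4).

**Permutations.** Enumerate the elements of $\mathbb C[\Gamma]$ with coefficients in $\mathbb Q+i\mathbb Q$ as $z_1,z_2,\dots$. For each $n$, apply the Bordenave–Collins theorem to the finitely many elements $\phi_n(z_1),\dots,\phi_n(z_n)$. By a union bound, there are $N_n>n$ and a homomorphism $\sigma_n:F\to\mathfrak S_{N_n}$ with

$$\Big|\,\|(\mathrm{std}\circ\sigma_n)(\phi_n(z_j))\|-\|\lambda_F(\phi_n(z_j))\|\,\Big|<\frac1n\qquad(1\le j\le n).$$

Put $\pi_n=\sigma_n\circ\phi_n$ and $\rho_n=\mathrm{std}\circ\pi_n$. By (4), $\|\rho_n(z_j)\|\to\|\lambda_\Gamma(z_j)\|$ for every $j$. For any unitary representation $\rho$, the function $z\mapsto\|\rho(z)\|$ is $1$-Lipschitz with respect to $\|\cdot\|_1$. The $z_j$ are dense in $\mathbb C[\Gamma]$ for this norm, so $\|\rho_n(z)\|\to\|\lambda_\Gamma(z)\|$ for all $z\in\mathbb C[\Gamma]$. $\square$

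## 5. Remarks

**Scope.** Sections 2 and 3 hold verbatim in a free group of any finite or countable rank, with one line $\ell_\alpha$ for each letter. Such groups embed in $F$, so Section 4 applies to every countable fully residually free group, abelian or not. Statement (4), for an arbitrary sequence $\phi_n$ as above, is due to Ozawa [O]. We do not reprove his stronger theorem that free groups are uniformly exact.

**An explicit rate.** The two lemmas also make Ozawa's uniform spectral radius formula effective. Let $a\in\mathbb C[F]$ be supported on $s$ elements, and let $b=\cdots a\,a^*a$ be the alternating product of $m$ factors. Then $b^*b=(a^*a)^m$, and $b$ is supported on $S^m$ for a set $S$ with at most $2s$ elements. Applying Lemmas 1 and 2 to $b$ gives

$$\big((a^*a)^m(e)\big)^{1/(2m)}\ \ge\ \left[4\binom{m+8s}{8s}\right]^{-3/(2m)}\|\lambda_F(a)\|.$$

We have $\log\binom{m+8s}{8s}\le 8s\,\big(1+\log(1+m/(8s))\big)$. So for $0<\delta<1$, the factor on the right is at least $1-\delta$ whenever

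$$m\ge C\,s\,\delta^{-1}\log(2/\delta),$$

where $C$ is an absolute constant. The threshold reported in [BJ, §5] for Ozawa's effective argument is $(4s)^6\delta^{-4}$.

## References

[BC] C. Bordenave and B. Collins, *Eigenvalues of random lifts and polynomials of random permutation matrices*, Ann. of Math. 190 (2019), 811–875.

[BJ] E. Breuillard and F. Jacobé de Naurois, *The one percent property for free groups*, arXiv:2610.18106.

[CGTV] C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, *A new approach to strong convergence*, Ann. of Math. 203 (2026).

[GKMP] D. Gao, S. Kunnawalkam Elayavalli, A. Manzoor and G. Patchell, *A new source of purely finite matricial fields*, arXiv:2603.24502.

[H] U. Haagerup, *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1979), 279–293.

[HT] U. Haagerup and S. Thorbjørnsen, *A new application of random matrices:* $\mathrm{Ext}(C^*_{\rm red}(F_2))$ *is not a group*, Ann. of Math. 162 (2005), 711–775.

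[KM] O. Kharlampovich and A. Myasnikov, *Irreducible affine varieties over a free group II*, J. Algebra 200 (1998), 517–570.

[LM] L. Louder and M. Magee, *Strongly convergent unitary representations of limit groups*, with an appendix by W. Hide and M. Magee, J. Funct. Anal. 288 (2025), 110803.

[O] N. Ozawa, *Uniform amenability at infinity*, arXiv:2604.22412.

[T] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972), 250–270.

[W] H. Wilton, *Hall's theorem for limit groups*, Geom. Funct. Anal. 18 (2008), 271–303.
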